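\documentclass{article}

\usepackage{a4wide}
\usepackage{amsmath,amssymb}
\newcommand{\E}{\mathbb{E}}
\newcommand{\bproof}{\noindent\textbf{Proof:~}}
\newcommand{\eproof}{\hfill $\Box$\medskip}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}

\title{Reporting Segment Intersections in Optimal Time\\
with Predicates of Degree Two}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The precision needed to run a geometric algorithm exactly is governed by the
algebraic degree of its predicates. Whether two line segments intersect can be
decided with degree two. However, the known algorithms that report the $k$
intersecting pairs among $n$ segments in optimal time $O(n\log n+k)$ use degree
three or more, and the best bound for degree two, due to Boissonnat and
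Snoeyink, is $O(n\log^2n+k\log n)$. In this paper we remove the logarithmic
loss. We give a Las Vegas algorithm that runs in expected time $O(n\log n+k)$,
uses $O(n)$ storage in the worst case, and reads its input only through
coordinate comparisons and orientation tests on endpoints. It is optimal in both
time and degree, and it handles all degenerate inputs.

{\bf Keywords:}
segment intersection, restricted predicates, algebraic degree, robustness,
randomized algorithms
\end{abstract}

\section{Introduction}

A geometric algorithm branches on the signs of polynomials in the input
coordinates, and a single wrong sign may corrupt its data structures. If the
coordinates are integers of $B$ bits, the exact evaluation of a polynomial of
degree $d$ takes about $dB$ bits. Liotta, Preparata and Tamassia~\cite{lpt}
therefore proposed to treat the degree as a resource, to be minimized along with
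time and storage.

Reporting the $k$ intersecting pairs among $n$ line segments is a standard test
case for this approach. The output is determined by comparisons of coordinates
and orientations of triples of endpoints. These tests have degree at most two,
and degree two is necessary~\cite{bp}. Fast algorithms ask for more, since they
need to know \emph{where} two segments cross. Even deciding whether a crossing
lies to the left of a given endpoint has degree three. With that test,
Balaban~\cite{bal} reaches the optimal time $O(n\log n+k)$. Without it,
Boissonnat and Snoeyink~\cite{bs} obtain $O(n\log^2n+k\log n)$. Their work left
open whether optimal time and optimal degree can be reached together, and we
know of no later improvement for arbitrary segments.

We show that they can, with a randomized algorithm that is always correct and
uses linear storage. The algorithm never locates a crossing. It postpones each
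crossing to the first endpoint which proves that the crossing has taken place.
Searching for that endpoint costs polylogarithmic time, so we search only for
the crossings that involve a sparse random sample. These are enough to guide a
sweep that finds all the others in constant time each. The result concerns which
predicates are needed. On bounded integers, a predicate of higher degree can of
course be evaluated in multiple precision at a constant factor in time.

Section~\ref{lazy} defines the arrangement with postponed crossings and states
the results. Section~\ref{algorithms} describes its construction, and
Section~\ref{proofs} proves correctness and the time bound.
Section~\ref{storage} reduces the storage to $O(n)$, and
Section~\ref{degenerate} removes the general position assumption.

\section{Related Work}

Earlier algorithms fall into three groups, according to the predicates that they
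allow.

\paragraph*{Algorithms that locate crossings}
The sweep of Bentley and Ottmann~\cite{bo} takes $O((n+k)\log n)$ time and
compares the abscissae of crossings, a test of degree five. The time
$O(n\log n+k)$ was reached by Chazelle and Edelsbrunner~\cite{ce}, and with
randomization by Clarkson and Shor~\cite{cs} and Mulmuley~\cite{mul}.
Balaban's algorithm~\cite{bal} is deterministic, has the same running time, uses
linear storage and has degree three. This running time is optimal, since element
distinctness reduces to the problem and needs $\Omega(n\log n)$ tests even in
randomized algebraic decision trees of bounded degree~\cite{gkms}.

\paragraph*{Lazy plane sweep}
Boissonnat and Preparata~\cite{bp} observed that the crossings between two
consecutive endpoints need not be processed from left to right. This lowers the
degree of the predicates of the Bentley--Ottmann sweep to three without changing
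its running time. They also study a second model, in which the values of
polynomials are available and not only their signs. We work with signs only.

\paragraph*{Restricted predicates}
If the input consists of a red set and a blue set, neither with internal
crossings, optimal time is possible with degree two~\cite{chan94,bs,ms}.
Boissonnat and Snoeyink~\cite{bs} and Mantler and Snoeyink~\cite{ms} obtain this
by deforming the segments so that crossings are pushed to the right until an
endpoint witnesses them. For arbitrary segments, Boissonnat and Snoeyink
simulate Balaban's test of degree three by searches in convex hulls of
endpoints, with a logarithmic loss. They also prove an $\Omega(n\sqrt k)$ lower
bound for monotone curves when one may only compare endpoints, test an endpoint
against a curve, and test two curves for intersection. Chan~\cite{chan00} gives
a nearly matching algorithm in that setting.

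\medskip
We take from these papers the deformed arrangement, the notion of a witness and
the use of convex hulls to find witnesses. Nested random samples are also a
standard tool~\cite{cs,pugh}. What we add is a way to double a sample of the
deformed arrangement with few hull searches, and a sweep that recovers the whole
arrangement from a sample of density about $1/\log n$ with no hull search at
all.

\section{Notations and Preliminaries}

We use a RAM with words of $O(\log n)$ bits and a source of random bits.
Logarithms are in base two. The coordinates are arbitrary real numbers,
accessible only through two predicates of unit cost:
\begin{itemize}
\item[(P1)] compare the abscissae, or the ordinates, of two endpoints;
\item[(P2)] give the orientation of three endpoints.
\end{itemize}
The output is a write-only stream. Dictionaries are implemented by hashing, in
linear storage and constant expected amortized time per operation. Instances of
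bounded size are solved by testing all pairs.

Until Section~\ref{degenerate}, the set $S$ of $n$ segments is in \emph{general
position}: the $2n$ endpoints have distinct abscissae and no three are
collinear. Two segments then intersect only by crossing, which is tested by four
calls to (P2). We sort the endpoints from left to right as $p_1,\dots,p_{2n}$,
and write $l(s)<r(s)$ for the indices of the endpoints of $s$. For
$l(s)\le i\le r(s)$, the \emph{sign} $\sigma_i(s)$ is $-1$, $0$ or $+1$
according as $s$ passes below, through or above $p_i$.

Let $s$ and $t$ cross, with $s$ above $t$ to the left of the crossing. An index
$i$ is a \emph{witness} for this pair if
\[
\max(l(s),l(t))<i\le\min(r(s),r(t))
\qquad\mbox{and}\qquad \sigma_i(s)<\sigma_i(t).
\]
In other words, $p_i$ is to the right of the crossing and lies between the two
segments or on one of them. The index $\min(r(s),r(t))$ is always a witness. We
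denote the smallest witness by $\tau(s,t)$. The signs at index
$\max(l(s),l(t))$ tell which segment starts above the other, so we can test in
constant time whether a given index is a witness.

\section{The Lazy Arrangement}
\label{lazy}

\subsection{Definition}

Think of the segments as flexible strings and of the endpoints as pins that no
string may pass over. Slide each crossing to the right until a pin stops it. The
resulting figure has the same crossing pairs as $S$. We describe it by its
vertical cross sections.

A \emph{pass} on a list, ordered from bottom to top, declares each member
\emph{low} or \emph{high} and moves the low members below the high ones, keeping
the order within each class. Two members are \emph{exchanged} if their relative
order changes. Let $L_0$ be empty. For $i=1,\dots,2n$, \emph{event} $i$
transforms $L_{i-1}$ into $L_i$ in three \emph{steps}:
\begin{enumerate}
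\item a pass in which the low segments are those with $\sigma_i=-1$;
\item a pass in which the low segments are those with $\sigma_i\le0$;
\item an \emph{update}, which deletes the segment ending at $p_i$, or inserts
the segment starting at $p_i$ between those of sign $-1$ and those of sign $+1$.
\end{enumerate}
The two passes together sort $L_{i-1}$ stably by $\sigma_i$, and we call the
sorted list $L'_i$. The sequence of all these lists is the \emph{lazy
arrangement} of $S$. For convenience, every list has a bottom and a top
sentinel, of constant signs $-1$ and $+1$.

\begin{lemma}
\label{exchange}
Two segments $s$ and $t$ are exchanged in event $i$ if and only if they cross
and $i=\tau(s,t)$.
\end{lemma}
\bproof
When the later of the two segments is inserted, their order in the list is their
true vertical order. A stable sort exchanges them exactly when the upper one in
the list has the smaller sign, and in that case it is truly the lower one at the
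abscissa of $p_i$. Segments that do not cross are therefore never exchanged.
Segments that cross are first exchanged at their smallest witness. From then on
their order in the list is again the true one, so it does not change any more.
\eproof

\subsection{Results}

By Lemma~\ref{exchange}, it suffices to carry out the $2n$ events. The
difficulty is that a segment on the wrong side of $p_i$ may be anywhere in
$L_{i-1}$, and we cannot afford to read the whole list. The next theorem, proved
in Section~\ref{proofs}, overcomes this.

\begin{theorem}
\label{twophase}
Let $S$ be a set of $n$ segments in general position with $k$ crossings. There
is a randomized algorithm in two phases, using only (P1) and (P2), such that:\\
1) the first phase produces no output, and the expectation of its maximum
storage is $O(n+k/\log n)$,\\
2) the second phase uses $O(n)$ additional storage, goes through the lists
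$L_0,\dots,L_{2n}$, and reports every crossing pair once,\\
3) each phase takes expected time $O(n\log n+k)$.
\end{theorem}

Sections~\ref{storage} and~\ref{degenerate} derive our main result from it.

\begin{theorem}
\label{main}
Let $S$ be any set of $n$ closed segments in the plane, with $k$ intersecting
pairs. There is a randomized algorithm such that:\\
1) it always reports exactly the intersecting pairs, each of them once,\\
2) its expected running time is $O(n\log n+k)$,\\
3) its storage is $O(n)$ in the worst case,\\
4) its only geometric predicates are (P1) and (P2).
\end{theorem}

\section{Algorithms}
\label{algorithms}

A \emph{sample} is a subset $R\subseteq S$. The sentinels are treated as members
of every sample. The \emph{guide} of $R$ gives, for each event $i$:
\begin{itemize}
\item the set $Z_i(R)$ of all pairs exchanged in event $i$ that have at least
one member in $R$;
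\item the \emph{anchor} $u_i(R)$, which is the highest member of $R$ in $L'_i$
with $\sigma_i=-1$.
\end{itemize}
Both refer to the lazy arrangement of the whole set $S$, which does not depend
on $R$. The guide of the empty sample is trivial. The first phase computes the
guides of larger and larger samples, and the second phase sweeps $S$ with the
last one. We begin with the only subroutine that applies (P2) to endpoints of
three different segments.

\subsection{Searching for a Witness}

The \emph{wedge} of a crossing pair is the open region between the two
supporting lines, to the right of the crossing.

\begin{lemma}
\label{search}
Let $t\in S$ and let $W$ be a list of $m$ endpoints sorted by abscissa. After
preprocessing in $O(m+1)$ time and storage, the following query takes
$O(\log^3(m+2))$ time: given a segment $s$ crossing $t$, find the leftmost point
of $W$ in the wedge of $s$ and $t$, if there is one.
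\end{lemma}
\bproof
We treat the queries in which $s$ is above $t$ to the left of the crossing. The
others use a symmetric structure. Let $w_1,w_2,\dots$ be the points of $W$
strictly below the line of $t$, from left to right. Such a point is in the wedge
exactly when it is strictly above the line of $s$.

We run Graham's scan on these points to obtain the upper hull $H_j$ of each
prefix $w_1,\dots,w_j$. We keep all versions of the stack with Myers'
structure~\cite{myers}, in which a push or a pop takes constant time and
storage, and any position of any version can be read in $O(\log(m+2))$ time. The
preprocessing is thus linear.

A prefix contains a point strictly above the line of $s$ if and only if its hull
$H_j$ has such a vertex. That vertex lies in the wedge, hence to the right of
the left endpoint $a$ of $s$. So it suffices to test one vertex against $s$:
among the vertices $v$ of $H_j$ to the right of $a$, the one that maximizes the
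slope of $av$. These vertices form a concave chain, whose first vertex we find
by binary search with (P1). The vertices of the chain that lie above any given
line through $a$ are consecutive, and no two have the same slope from $a$. The
slopes therefore increase and then decrease along the chain, and a binary search
with (P2) finds the maximum.

One prefix is thus tested in $O(\log^2(m+2))$ time. A binary search on $j$
answers the query.
\eproof

\begin{observation}
\label{found}
If $i=\tau(s,t)<\min(r(s),r(t))$ and $p_i\in W$, the query returns $p_i$.
Indeed, $p_i$ is then in the wedge, and an endpoint of the wedge to its left
would give a smaller witness.
\end{observation}

\subsection{Sweeping with Buckets}
\label{buckets}

Fix a sample $R$ whose guide is known. The \emph{rank} of a segment in a list is
the number of members of $R$ below it. The segments outside $R$ with a given
rank form a \emph{bucket}. The guide lets us maintain the buckets through all
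the events, although we do not know the order inside them.

We keep a doubly linked list in which buckets, stored as unordered sets,
alternate with slots that hold the members of $R$. Each segment points to its
bucket or slot. At certain moments a segment $x$ \emph{scans} a bucket, and we
then say that $x$ \emph{encounters} every other segment currently stored there.
Section~\ref{doubling} specifies the work done at an encounter.

\paragraph*{Passes}
The signs tell in which of the two passes each pair of $Z_i(R)$ is exchanged.
Write $\rho$ and $\rho'$ for the ranks before and after a pass. The rank of a
low segment decreases by the number of members of $R$ with which it is
exchanged, and the rank of a high segment increases by that number. Each member
of $R$ therefore finds its new slot by walking that many slots down or up. A
segment outside $R$ whose rank changes is a \emph{mover}. Movers are handled as
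follows.
\begin{enumerate}
\item[(M1)] All the low movers are taken out of their buckets.
\item[(M2)] Each of these movers $x$ scans the buckets from rank $\rho(x)$ to
rank $\rho'(x)$, both included.
\item[(M3)] One after the other, they scan their new buckets and are put there.
\item[(M4)] Operations (M1) to (M3) are repeated for the high movers.
\end{enumerate}
Apart from the encounters, the two passes of event $i$ take $O(1+|Z_i(R)|)$
time.

\paragraph*{Updates}
Let $B_i$ be the bucket just above $u_i(R)$ after the first pass of event $i$.
The boundary between the low and the high segments of that pass lies in $B_i$.
The second pass does not change the rank of $u_i(R)$, so the update takes place
at the same bucket. A new segment outside $R$ scans this bucket and is put
there. A new member of $R$ splits the bucket in two according to $\sigma_i$. An
ending segment outside $R$ is simply removed. When a member of $R$ ends, each
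segment of the bucket below it scans the bucket above it, and the two buckets
are merged. Apart from the encounters, a split or a merge takes time linear in
the sizes of the buckets involved.

\begin{lemma}
\label{pass}
Consider a pass and two segments outside $R$, at least one of which is a
mover.\\
1) If they are exchanged, or share a bucket after the pass, they have an
encounter in the pass.\\
2) They have at most four encounters in the pass. They have none unless they are
exchanged or share a bucket before or after the pass.
\end{lemma}
\bproof
1) If they share a bucket after the pass, the last one to be put there
encounters the other. Suppose that they are exchanged, with $x$ low and $y$
high. Then $\rho(y)\le\rho(x)$ and $\rho'(x)\le\rho'(y)$. If $x$ is a mover and
$\rho'(x)\le\rho(y)$, then $x$ encounters $y$ in (M2). Otherwise $y$ is a mover
and $\rho(y)\le\rho'(x)\le\rho'(y)$, so $y$ encounters $x$ in (M4).

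2) Each of the two segments encounters the other at most once in (M2) and once
in (M3). Suppose that a low mover $x$ encounters $y$. If $y$ is a low mover too,
this happens in (M3) and they share their new bucket. Otherwise $y$ is still at
its old rank, so that
\[
\rho(y)\le\rho(x) \qquad\mbox{and}\qquad \rho'(x)\le\rho(y)\le\rho'(y).
\]
Hence $\rho(x)=\rho(y)$, or $\rho'(x)=\rho'(y)$, or the two segments are
exchanged. Suppose now that a high mover $y$ encounters $x$. Either $x$ is a
high mover with the same new bucket, or
$\rho(y)\le\rho'(x)\le\rho(x)$ and $\rho'(x)\le\rho'(y)$. The conclusion is the
same.
\eproof

\subsection{First Phase: Doubling the Sample}
\label{doubling}

Let $S_1=S$. For each power of two $b$, let $S_{2b}$ keep each segment of $S_b$
independently with probability $1/2$. The first phase has one \emph{round} for
each power of two $b$ with $\log n\le b<2n$, in decreasing order. Round $b$
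receives the guide of $R=S_{2b}$ and computes the guide of $R'=S_b$. In the
first round we take $R=\emptyset$ instead. Let $T=R'\setminus R$ and
\[
\lambda=\begin{cases}
\infty & \mbox{if } b\ge\log^3n,\\
b^2 & \mbox{otherwise.}
\end{cases}
\]

The round must find $\tau(s,t)$ for all crossing pairs with $t\in T$ and
$s\notin R$. It stores the pairs discovered so far in a dictionary, each with
its smallest known witness, initially $\min(r(s),r(t))$. To \emph{offer} an
index to a pair means to test whether the index is a witness, and to store it if
it is a smaller one. Each $t\in T$ also has a list $W(t)$ of endpoints and a set
$N(t)$ of segments that cross it. Both are initially empty.

We run the sweep of Section~\ref{buckets} with three additional rules.
\begin{enumerate}
\item[(R1)] An encounter is \emph{processed} if at least one of its two segments
is in $T$. Each bucket keeps its members of $T$ in a separate list, so the other
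encounters take no time. To process an encounter between $t\in T$ and $s$, we
test whether they cross. If they do, we enter the pair in the dictionary if it
is new, offer it the index of the current event, and add $s$ to $N(t)$. If
$s\in T$, we also add $t$ to $N(s)$.
\item[(R2)] After the first pass of event $i$, we append $p_i$ to $W(t)$ for
every $t\in T\cap B_i$.
\item[(R3)] When $|W(t)|$ reaches $\lambda$, and also when $t$ is deleted, we
\emph{flush} $t$. That is, we build the structure of Lemma~\ref{search} for $t$
and $W(t)$, query it with each $s\in N(t)$, and offer the index of the answer to
the pair. We then empty $W(t)$ and $N(t)$. If $t$ is not being deleted, it scans
its bucket again.
\end{enumerate}

At the end we distribute the pairs of the dictionary according to their stored
witnesses and add them to the sets $Z_i(R)$. Lemma~\ref{correct} below shows
that this gives the sets $Z_i(R')$. A second sweep then maintains only the slots
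of $R'$. After the passes of event $i$, it finds $u_i(R')$ by walking up from
$u_i(R)$ as long as the sign is $-1$. All the segments that this walk moves to
belong to $T\cap B_i$.

To save storage, the lists $W(t)$ share their entries. Each bucket keeps a
\emph{log}, and rule (R2) writes $p_i$ once, in the log of $B_i$. Buckets
created by a split or a merge start new logs, and old logs are kept until the
round ends. The list $W(t)$ is stored as a sequence of \emph{pieces}, each
consisting of two pointers that delimit consecutive entries of a log. It is
written out in full only while $t$ is flushed.

\subsection{Second Phase: Reporting}
\label{reporting}

Let $R$ now be the last sample. It contains each segment independently with
probability greater than $1/(2\log n)$. We maintain the slots of $R$ as before,
and we also maintain the full list $L_i$ as a doubly linked list.

At event $i$, let $u=u_i(R)$, and let $w$ be the lowest member of $R$ in $L'_i$
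with sign $+1$. It is at most two slots above $u$. We mark $u$, $w$ and all the
segments that occur in $Z_i(R)$. Let $I_i$ be the shortest interval of $L_{i-1}$
that contains the marked segments. We find it in $O(|I_i|)$ time by walking from
$u$ alternately upward and downward until all marks have been seen. We sort
$I_i$ stably by $\sigma_i$ with insertion sort, and report each exchanged pair.
Finally we perform the update inside $I_i$.

\section{Proofs of Properties}
\label{proofs}

\subsection{Correctness}

\begin{lemma}
\label{correct}
At the end of a round, every crossing pair with $t\in T$ and $s\notin R$ is in
the dictionary, with the value $\tau(s,t)$.
\end{lemma}
\bproof
The following invariant holds after every step: if $s$ crosses $t\in T$ and lies
in the same bucket, then the pair is in the dictionary and $s\in N(t)$. Indeed,
two segments come to share a bucket only through an insertion, a merge or a
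pass. Each of these gives them an encounter, by Lemma~\ref{pass} in the last
case. The scan that follows a flush restores the invariant.

Only witnesses are stored, so the stored value is never below $i=\tau(s,t)$. By
Lemma~\ref{exchange}, $s$ and $t$ are exchanged in a pass of event $i$. If one
of them is a mover in that pass, they have an encounter by Lemma~\ref{pass}, and
(R1) offers them $i$.

Otherwise their order changes while their ranks do not, so they share a bucket.
By the invariant the pair is in the dictionary. If $i=\min(r(s),r(t))$, its
initial value is correct. If not, their signs are $-1$ and $+1$, so they are
exchanged in the first pass. After that pass they are on opposite sides of the
boundary between low and high, hence their bucket is $B_i$. Rule (R2) therefore
appends $p_i$ to $W(t)$ at a moment when $s\in N(t)$. By
Observation~\ref{found}, the next flush of $t$ offers $i$ to the pair.
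\eproof

\begin{lemma}
\label{window}
In the second phase, all segments of $L_{i-1}$ below $I_i$ have sign $-1$, and
all those above $I_i$ have sign $+1$. Moreover, every member of $I_i$ other than
$u$ and $w$ takes part in an exchange of event $i$ or lies between $u$ and $w$
in $L'_i$.
\end{lemma}
\bproof
A segment below $u$ whose sign is not $-1$ is exchanged with $u\in R$, so it is
marked. The same holds for a segment above $w$ whose sign is not $+1$. This
proves the first claim.

Let $y$ be below $u$ in $L'_i$ and take part in no exchange of event $i$. The
segments at or below $y$ are then the same in $L_{i-1}$ and in $L'_i$, and they
all have sign $-1$. None of them takes part in an exchange, and none is $u$ or
$w$. Hence none is marked, and $y\notin I_i$. The case where $y$ is above $w$ is
symmetric.
\eproof

By the first claim, sorting $I_i$ sorts the whole list. By
Lemma~\ref{exchange}, the second phase thus reports every crossing pair once.

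\subsection{Running Time}

The lists of the lazy arrangement, including those between the two passes of an
event, do not depend on the random choices. This gives the following bound on
the sizes of buckets.

\begin{observation}
\label{gap}
Consider round $b$. Fix a list of the lazy arrangement and a position in it,
either at a segment or between two consecutive members. Let $G$ be the number of
segments passed when walking from this position, upward and downward, to the
next members of $R$. Then $\E[G^c]=O(b^c)$ for $c=1,2,3$. This remains true
conditionally on a prescribed segment being in $R$.
\end{observation}
In the first round this follows from $G\le n\le b$. In the others, $G$ is
dominated by the sum of two geometric variables of parameter $1/(2b)$, and the
conditioning can only shorten the walks.

We also use that a segment is in $R$ with probability at most $1/b$, and that,
given $R$, a segment outside $R$ is in $T$ with probability at most $1/b$. Since
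$B_i$ is the bucket at a fixed position of a fixed list,
Observation~\ref{gap} gives
\begin{equation}
\label{moments}
\E\sum_i|T\cap B_i|=O(n),\qquad
\E\sum_i|T\cap B_i|\cdot|B_i|^2=O(nb^2).
\end{equation}

\begin{lemma}
\label{roundtime}
Apart from the queries of Lemma~\ref{search}, round $b$ takes expected time
$O(n+k/b)$. In particular, the expected number of processed encounters is
$O(n+k/b)$.
\end{lemma}
\bproof
We first bound the work outside the encounters. The passes cost
$O(n+\sum_i|Z_i(R)|)$, whose expectation is $O(n+k/b)$. An update causes a split
or a merge with probability at most $1/b$, and the conditional expected cost is
then $O(b)$. Rule (R2), the construction of the search structures and the walks
to the new anchors cost $O(n+\sum_i|T\cap B_i|)$, which is $O(n)$ in expectation
by~(\ref{moments}). Forming the sets $Z_i(R')$ and maintaining the slots of $R'$
take expected time $O(n+k/b)$.

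Next we count all the encounters of Section~\ref{buckets}, whether they are
processed or not. The pairs involved are determined by $R$ alone.
\begin{itemize}
\item An insertion gives $O(b)$ encounters in expectation.
\item A deletion causes a merge with probability at most $1/b$, and then gives
$O(b^2)$ encounters in expectation.
\item By Lemma~\ref{pass}, the passes give at most $4(k+M)$ encounters, where
$M$ is the sum, over all passes and their movers, of the sizes of the mover's
buckets before and after the pass. A mover $x$ is exchanged in its pass with
some $y\in R$. There are $2k$ ordered pairs $(x,y)$ of crossing segments, and
each determines its pass. For each of them, $y\in R$ has probability at most
$1/b$, and the two buckets of $x$ then have expected size $O(b)$. Hence
$\E[M]=O(k)$.
\end{itemize}
The expected total is $O(nb+k)$. Given $R$, each of these encounters is
processed with probability at most $2/b$, so $O(n+k/b)$ of them are processed in
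expectation.

It remains to count the scans made in (R3). They occur only when $\lambda=b^2$.
Each one immediately follows the addition of some $p_i$ to $W(t)$ with
$t\in T\cap B_i$, and gives at most $|B_i|\le b^2+|B_i|^2/b^2$ encounters. There
are at most $b^{-2}\sum_i|T\cap B_i|$ such scans. Their total number of
encounters is therefore at most
\[
\sum_i|T\cap B_i|+\frac1{b^2}\sum_i|T\cap B_i|\cdot|B_i|^2,
\]
whose expectation is $O(n)$ by~(\ref{moments}).
\eproof

\begin{lemma}
\label{querytime}
The queries of all the rounds take expected time $O(n\log n+k)$.
\end{lemma}
\bproof
If $b\ge\log^3n$, each $t\in T$ is flushed once, and is queried at most once
with each segment that crosses it. The expected number of queries is at most
$2k/b$, and each costs $O(\log^3n)$. The sum over these rounds is $O(k)$.

There are $O(\log\log n)$ rounds with $\log n\le b<\log^3n$. In these rounds
$|W(t)|\le\log^6n$, so a query costs $O((\log\log n)^3)$. Every insertion into a
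set $N(t)$ comes from a processed encounter. By Lemma~\ref{roundtime}, each of
these rounds makes $O(n+k/\log n)$ queries in expectation. Their total cost is
$O((n+k/\log n)(\log\log n)^4)=O(n\log n+k)$.
\eproof

\subsection{Storage}

\begin{lemma}
\label{space}
The expectation of the maximum storage of the first phase is $O(n+k/\log n)$.
\end{lemma}
\bproof
The buckets, slots, logs and anchors, together with one search structure, always
fit in $O(n)$ words. The exchange sets, the dictionary and the sets $N(t)$ take
further storage proportional to the number of crossing pairs with a member in
$R'$. In round $b$ this number has expectation $O(k/b)$.

A list $W(t)$ needs a new piece only if it is empty, or if since the last
addition $t$ has been a mover or its bucket has been split or merged. The number
of pieces stored at any moment is therefore at most $|T|+\sum_i|Z_i(R)|$, plus
the sum over all splits and merges of the number of members of $T$ involved. An
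update contributes $O(\frac1b\cdot b\cdot\frac1b)$ to the expectation of this
last sum.

Beyond the first $O(n)$ words, the maximum storage of round $b$ thus has
expectation $O((n+k)/b)$. We bound the maximum over the rounds by the sum, and
use $b\ge\log n$.
\eproof

We can now prove Theorem~\ref{twophase}. Property 1) is Lemma~\ref{space}.
Property 2) follows from Lemmas~\ref{correct} and~\ref{window}. For the first
phase, property 3) follows from Lemma~\ref{querytime} and from summing
Lemma~\ref{roundtime} over the $O(\log n)$ rounds. In the second phase, an event
with $k_i$ exchanges takes $O(|I_i|+k_i)$ time. By Lemma~\ref{window},
$|I_i|\le2k_i+2+G_i$, where $G_i$ is the number of segments between $u$ and $w$
in $L'_i$. As in Observation~\ref{gap}, $\E[G_i]=O(\log n)$. Since
$\sum_ik_i=k$, property 3) follows.

\section{Reporting in Linear Storage}
\label{storage}

The expected storage in Theorem~\ref{twophase} is linear when $k=O(n\log n)$. We
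reduce the general case to subproblems with that many crossings.

We draw $n$ independent uniform pairs of distinct segments, count the number $X$
of crossing pairs among them, and set
\[
g=\left\lceil\sqrt{1+X/\log n}\,\right\rceil .
\]
Since $\E[X]=2k/(n-1)$, we have $\E[g]\le\E[g^2]=O(1+k/(n\log n))$. Also
$g\le\sqrt n$ for large $n$. Each segment then receives an independent uniform
label in $\{1,\dots,g\}$. For each set $J$ of one or two labels in turn, we
solve the subproblem $U_J$ formed by the segments with a label in $J$. We output
only the pairs whose set of labels is exactly $J$, so that each crossing pair is
reported once.

To solve a subproblem, we run the first phase on it and abort if the storage
exceeds $Cn$, for a constant $C$ fixed below. We make at most
$\lceil3\log n\rceil$ independent attempts. After the first successful attempt
we run the second phase. If all attempts fail, we test all the pairs of $U_J$.
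The output is always correct and the storage is always $O(n)$.

Let $n_J$ and $k_J$ be the numbers of segments and crossings of $U_J$.

\begin{lemma}
\label{balanced}
There is a constant $C_0$ such that, with probability $1-O(n^{-2})$, every
subproblem satisfies $n_J\ge n^{1/3}$ and $k_J\le C_0\,n\log n$. More precisely,
the expected number of subproblems that violate one of these bounds is
$O(n^{-2})$.
\end{lemma}
\bproof
If $k\ge12n\log n$, Chernoff's bound gives
$\Pr[X<k/n]\le e^{-k/(4n)}\le n^{-3}$. In all cases, therefore,
$k\le12g^2n\log n$ with probability at least $1-n^{-3}$. Fix such a value of $g$
and a set $J$. Each segment belongs to $U_J$ independently with probability
$q=|J|/g$. As $qn\ge\sqrt n$, Chernoff's bound gives
$\Pr[n_J<n^{1/3}]=O(n^{-3})$.

Number the segments $s_1,\dots,s_n$. Let $\xi_j$ be the indicator of
$s_j\in U_J$, let $d_j$ be the number of segments crossing $s_j$, and let $e_j$
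be the number of those that belong to $U_J\cap\{s_1,\dots,s_{j-1}\}$. Put
$Y=\frac qn\sum_j\xi_jd_j$. Then
\[
k_J=\sum_j\xi_je_j,\qquad \frac qn\sum_je_j\le Y,\qquad
\E[Y]=\frac{2q^2k}n=O(\log n).
\]
For $0\le x\le1$ we have $\E[\exp(\xi_jx)]\le\exp(2qx)$. Since $e_j$ depends
only on $\xi_1,\dots,\xi_{j-1}$, revealing the $\xi_j$ in order gives
\[
\E[\exp(Y)]\le\exp(2\E[Y]) \qquad\mbox{and}\qquad
\E\Big[\exp\Big(\frac{k_J}n-\frac{2q}n\sum_je_j\Big)\Big]\le1 .
\]
By Markov's inequality, with probability at least $1-2n^{-3}$ we have both
$Y\le2\E[Y]+3\ln n$ and $k_J/n\le2Y+3\ln n$. Then $k_J=O(n\log n)$. There are
at most $n$ subproblems, and the lemma follows.
\eproof

Call a subproblem \emph{good} if it satisfies the two bounds of
Lemma~\ref{balanced}. For a good subproblem, the expected maximum storage of the
first phase is $O(n_J+k_J/\log n_J)=O(n)$. We choose $C$ so that an attempt
succeeds with probability at least $1/2$. The expected number of attempts is
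then at most two, and conditioning on success at most doubles the expected time
of the second phase. All attempts fail with probability at most $n^{-3}$. A good
subproblem thus takes expected time $O(n_J\log n+k_J)$. Any other subproblem
takes expected time $O(n^2\log n)$, so by Lemma~\ref{balanced} these contribute
$O(\log n)$ in total.

Every segment lies in $g$ subproblems, so $\sum_Jn_J=gn$. A crossing pair lies
in one subproblem if its labels differ, and in $g$ subproblems if they are
equal, which has probability $1/g$. Hence $\E\sum_Jk_J\le2k$. The total expected
time is
\[
O(\E[g]\,n\log n+k)=O(n\log n+k).
\]
This proves Theorem~\ref{main} for segments in general position.

\section{Reporting for Degenerate Inputs}
\label{degenerate}

Now let the segments be arbitrary. They may be vertical, share endpoints,
overlap or be reduced to points. A small perturbation could destroy a contact
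between two segments, so we first add auxiliary segments that turn each contact
into a crossing. We then perturb symbolically, following Edelsbrunner and
M\"ucke~\cite{em}.

Each input segment $s$ is replaced by five \emph{parts}: a copy of $s$, and a
horizontal and a vertical \emph{arm} at each of its two endpoints. Initially,
both ends of an arm are at the endpoint that carries it. The $10n$ endpoints of
the parts have $20n$ coordinates. We number these coordinates and add
$\pm\varepsilon^{2^j}$ to the $j$-th one, where $\varepsilon>0$ is sufficiently
small. The first $8n$ numbers go to the abscissae of the horizontal arms and the
ordinates of the vertical arms, with opposite signs at the two ends of each arm.
All the other signs are positive. Thus each arm extends on both sides of its
endpoint by much more than any of the remaining displacements.

\begin{lemma}
\label{parts}
Two input segments intersect if and only if a part of one crosses a part of the
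other. The parts are in general position, and each predicate (P1) or (P2) on
their endpoints reduces to $O(1)$ such predicates on the input endpoints.
\end{lemma}
\bproof
For small $\varepsilon$, disjoint segments have disjoint parts, and the copies
of two properly crossing segments still cross. In every other intersection, an
endpoint $v$ of one segment lies on the other segment $s$. If $v$ is also an
endpoint of $s$, the horizontal arm at $v$ of one segment crosses the vertical
arm at $v$ of the other. If $v$ is interior to $s$, take an arm at $v$ whose
direction is not that of $s$. Its ends lie on opposite sides of $s$, at
distances much larger than the displacement of the copy of $s$. It therefore
crosses that copy.

Two perturbed coordinates are compared by comparing the original coordinates
and, in case of a tie, the displacements, which are distinct. The orientation
determinant of three perturbed points is a multilinear polynomial in six
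displacements. Distinct monomials give distinct powers of $\varepsilon$, and
their order is read from the numbers $j$. Up to known signs, the constant
coefficient is the original determinant, the linear coefficients are differences
of two abscissae or of two ordinates, and the six quadratic monomials that occur
have coefficient $1$. Hence the determinant is not zero. Its sign is that of its
lowest nonzero term, which is found with $O(1)$ calls to (P1) and (P2).
\eproof

The $5n$ parts have at most $25k+10n$ crossings. We run the algorithm of
Section~\ref{storage} on them. When it finds a crossing between parts of
distinct segments $s$ and $t$, we test the $25$ pairs of their parts in a fixed
order, and report $\{s,t\}$ only if the pair just found is the first one that
crosses. This completes the proof of Theorem~\ref{main}.

In the absence of degeneracies, even the coordinate comparisons can be dropped.

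\begin{corollary}
If the endpoints are distinct and no three are collinear, the bounds of
Theorem~\ref{main} can be attained with orientation tests alone.
\end{corollary}
\bproof
The convex hull of the endpoints can be computed from orientation tests in
$O(n\log n)$ time and linear storage~\cite{knuth}. Take a hull vertex $o$, sort
the other endpoints by angle around it with (P2), and put $o$ first. This is the
angular order of all the endpoints around a suitable point $o'$, close to $o$
and outside the hull. Consider a projective map that sends to infinity a line
through $o'$ missing the hull, and sends $o'$ to the vertical direction. After
composing it with reflections in the axes if necessary, it preserves
orientations and crossings, and it turns our order into the order by abscissa.
The algorithm of Section~\ref{storage} never compares ordinates. We can
therefore run it on the image without computing the map.
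\eproof

\section{Conclusion}

We have shown that the intersecting pairs of a set of segments can be reported
in optimal expected time and linear storage, using only the predicates needed to
test a single pair. The positions of the crossings, on which all the earlier
optimal algorithms rely, are not needed. Our bound depends on random sampling,
whereas the algorithms of Balaban and of Boissonnat and Snoeyink are
deterministic. Whether a deterministic algorithm of degree two can run in time
$O(n\log n+k)$ remains open.

\end{document}
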